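# Purely noncommutative hyperkähler categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every even dimension at least four, we construct an irreducible hyperkähler category which is not deformation equivalent to any twisted variety, orbifold, or categorical resolution of a projective variety. In particular, it does not deform to a quasi-BPS category.

In the same dimensions, we also construct hyperkähler categories with no such deformation whose Verbitsky component contains no nonzero rational class. This cannot happen for hyperkähler manifolds. The proofs combine noncommutative period maps with actions of fusion categories on matrix factorizations.

## 1. Introduction

Let $S$ be a K3 surface. Pădurariu–Toda [PT] attach to a Mukai vector $v$ of positive square and a weight coprime to $v$ a smooth and proper category, the reduced quasi-BPS category. It is a twisted categorical resolution of the moduli space $M_S(v)$. They view it as a noncommutative hyperkähler variety and conjecture that it deforms to a Hilbert scheme of points. The hyperkähler categories of Abuaf [Ab] are also resolutions of symplectic varieties, and the Kuznetsov components of cubic fourfolds deform to K3 surfaces. This raises the following question.

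**Problem 1.1.** Does every noncommutative hyperkähler variety deform to a twisted categorical resolution of a projective variety?

We show that the answer is negative in every dimension $2n\geq 4$. We state the results first, and then discuss the method and earlier work.

### 1.1. Hyperkähler categories with no commutative deformation

We work over $\mathbb C$ and write $b_i=\dim HH^i$.

**Definition 1.2.** A *hyperkähler category* of dimension $2n$ is an admissible subcategory $\mathcal T$ of the derived category of a smooth projective variety, with Serre functor $[2n]$, such that:

1. $HH^0=\mathbb C$, and $HH^i=0$ for $i<0$ and $i=1$.
2. There is a nondegenerate quadratic form $q$ on $HH^2$ such that $x^{n+1}=0$ if $q(x)=0$, and all maps $x^k\colon HH^{2n-k}\to HH^{2n+k}$ are isomorphisms if $q(x)\neq0$.
3. The Hermitian Euler form, normalized to be positive on $HH_{2n}$, has signature $(2,b_2-2)$ on $HH_{2n-2}$.

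It is *irreducible* if $\dim x^nHH^*=n+1$ for every nonzero isotropic $x$.

Irreducibility is the analogue of $H^*(\mathcal O)=\mathbb C[t]/t^{n+1}$. For a smooth projective variety $Y$, the category $D^b(Y)$ is hyperkähler if and only if $Y$ is, see Remark 2.1.

**Definition 1.3.** Let $M$ be an irreducible projective variety of positive dimension. A *twisted resolution* of $M$ is a $\mathrm{Perf}(M)$-linear category whose restriction to some nonempty smooth open subset $U$ is $D^b(U,\alpha)$ for a Brauer class $\alpha$, and which has an object of nonzero rank over $U$.

We assume neither that $M$ is symplectic nor that the resolution is crepant. Examples are twisted derived categories of smooth projective varieties and of orbifolds with projective coarse space, and noncommutative crepant resolutions. The reduced quasi-BPS categories are also examples, by [PT, Sections 4.4 and 5.1].

Deformation equivalence is taken through chains of families of Calabi–Yau categories, see Subsection 2.1.

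**Theorem 1.4** (Proposition 5.1, Theorem 5.2). *For every $n\geq2$, there is an irreducible hyperkähler category of dimension $2n$ which is not deformation equivalent to a twisted resolution of any projective variety.*

### 1.2. Irrational Verbitsky components

Let $K(\mathcal T)=K_0^{\rm top}(\mathcal T)\otimes\mathbb Q$. The Hodge decomposition identifies $K(\mathcal T)_{\mathbb C}$ with $HH_{\rm even}(\mathcal T)$. The *Verbitsky component* is the subspace generated from $HH_{2n}$ by the action of $HH^2$. For a hyperkähler manifold it is the subring of cohomology generated by $H^2$, see [Ta], so it is defined over $\mathbb Q$.

**Theorem 1.5** (Theorem 5.2). *Let $(n,p)=(2,5)$, or let $n\geq3$ and $p\in\{5,7\}$. There is a hyperkähler category $\mathcal T_{n,p}$ of dimension $2n$, irreducible if $n\leq 3$, such that:*

1. *It is not deformation equivalent to a twisted resolution of any projective variety.*
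2. *A rational Hodge endomorphism of $K(\mathcal T_{n,p})$ acts on the Verbitsky component by $1+2\cos(2\pi/p)$. In particular, this component contains no nonzero rational class.*

For $p=5$ the eigenvalue is the golden ratio. The odd Betti numbers vanish, and the first cases are as follows, see Subsection 5.3.

| $(n,p)$ | $b_0,b_2,b_4,\dots$ |
|---|---|
| $(2,5)$ | $1,6,106,6,1$ |
| $(3,5)$ | $1,10,103,988,103,10,1$ |
| $(3,7)$ | $1,6,39,484,39,6,1$ |

### 1.3. The method

Let $\mathcal V\subset K(\mathcal T)_{\mathbb C}$ be the span of the Calabi–Yau forms of all infinitesimal deformations of $\mathcal T$. It is a deformation invariant. On a twisted resolution, an ample line bundle acts by a unipotent isometry preserving $\mathcal V$. If some Galois conjugate of $\mathcal V$ is definite, this isometry is trivial on $\mathcal V$. It follows that the class of a point remains a Hodge class in every deformation, and we rule this out by positivity.

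To control $\mathcal V$, we use an action of a fusion category which extends to every deformation. For $p=5$ this action comes from the Fibonacci category. The categories $\mathcal T_{n,p}$ are Landau–Ginzburg orbifolds, with discrete torsion chosen so that all of $HH^2$ is Fibonacci invariant.

### 1.4. Relation to earlier work

Abuaf [Ab] found a four-dimensional orbifold category whose small deformations are not derived categories of varieties. He expected its whole deformation class to be "purely non-commutative". Theorem 1.4 gives such deformation classes in all dimensions, and it also excludes orbifolds and all other resolutions.

Our examples differ from his, and we do not decide his case or the conjecture of [PT]. His definition of a hyperkähler category uses a rank function, which our categories do not come with. We therefore use instead the properties of cohomology found by Verbitsky [Ve] and Looijenga–Lunts [LL].

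Several ingredients are due to others:

- The matrix factorizations of Subsection 4.2 were studied by Brunner–Roggenkamp [BR], and their tensor category was identified by Davydov–Ros Camacho–Runkel [DRR].
- Angius–Giaccari–Harrison–Volpato [AGHV] constructed Fibonacci defects in the Gepner model of the K3 surface that we use for $p=5$.
- Our discrete torsion is modelled on permutation modular invariants in conformal field theory, see [BFRS].
- Quotients by alternating groups appear in [Ab], and the order eleven symmetry of the Klein cubic appears in [Mo].

## 2. Preliminaries

In this section, we recall what we need about periods and Landau–Ginzburg orbifolds, and we compute the sign of the Euler form.

### 2.1. Hodge theory and families

Let $\mathcal T$ be admissible in the derived category of a smooth projective variety. Then $K(\mathcal T)_{\mathbb C}\cong HP_0(\mathcal T)$, and $K(\mathcal T)$ is a Hodge structure of weight zero with $F^i/F^{i+1}=HH_{2i}(\mathcal T)$. It carries the Euler form $\chi$, see [Bl] and [Pe, Section 5.1]. If $\mathcal T$ is Calabi–Yau of dimension $2n$, then $\chi(\bar\xi,\xi')$ is a Hermitian form. In this case, cap product with a generator $\omega$ of $HH_{2n}$ gives $HH^k\cong HH_{2n-k}$.

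A *family* is a smooth and proper category over a smooth connected curve such that:

- all fibres $\mathcal T_c$ are Calabi–Yau of dimension $2n$;
- the groups $K(\mathcal T_c)$ give a flat rational structure on the Gauss–Manin bundle $HP_0$.

The second condition is automatic for admissible subcategories of smooth projective families [Pe, Section 5.1]. *Deformation equivalence* is the equivalence relation generated by families.

The vanishing of $HH_{\rm odd}$ is a deformation invariant, by the Hodge to de Rham degeneration [Ka].

**Remark 2.1.** If $Y$ is a projective hyperkähler manifold, then $HH^*(Y)\cong H^*(Y)$ as rings. Thus $D^b(Y)$ is an irreducible hyperkähler category by [Ve, LL] and the Hodge–Riemann relations.

Conversely, suppose that $D^b(Y)$ is hyperkähler. The form in Definition 1.2 (3) has $2h^{2,0}(Y)$ positive directions, so $h^{2,0}(Y)=1$. Condition (2) makes $x^{2n}$ a nonzero multiple of $q(x)^n$. Hence the generator of $H^2(\mathcal O_Y)$ has nonzero $n$-th power, and $Y$ is symplectic. Since $h^{0,1}(Y)=0$, it is hyperkähler by [Sc].

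### 2.2. Periods of deformations

Let $\mathcal T=\mathrm{Perf}(A)$ be smooth, proper and Calabi–Yau of dimension $2n$, with $HH^0=\mathbb C$ and $HH_{\rm odd}=0$. A *deformation* over an Artin local ring $(\Lambda,\mathfrak m)$ is a Maurer–Cartan element $\nu\in C^2(A)\otimes\mathfrak m$ of the Hochschild complex. Curvature is allowed.

The Gauss–Manin connection identifies the periodic cyclic homology of the deformed algebra with $HP_0(\mathcal T)\otimes\Lambda$. Its Hodge filtration becomes a filtration by direct summands
$$F^\bullet_\nu\subset HP_0(\mathcal T)\otimes\Lambda .$$
We use the following standard properties of this period map [Ge, Iw].

**(P1)** The filtration depends only on the gauge class of $\nu$. It commutes with base change and with Morita equivalences, and it can be formed relative to a smooth affine base. If an endofunctor $\Phi$ extends to the deformation, then $\Phi_*\otimes1$ preserves $F_\nu^\bullet$.

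**(P2)** Suppose $\mathfrak mI=0$ and $\nu'=\nu+x$ for a cocycle $x$ with coefficients in $I$. Then $F^i_{\nu'}$ differs from $F^i_\nu$ by the cap product $x\cap\colon HH_{2i}\to HH_{2i-2}\otimes I$, up to sign.

Cap product with $\omega$ is injective. Induction on the length of $\Lambda$, using (P2), therefore gives:

**(P3)** If $F^n_\nu=F^n_{\nu'}$, then $\nu$ and $\nu'$ are gauge equivalent.

### 2.3. Landau–Ginzburg orbifolds

Let $W$ be a polynomial on $V=\mathbb C^N$ with an isolated singularity. Let $\Gamma$ be a group acting linearly on $V$ and scaling $W$ by a character $\kappa$. We assume that:

- $\Gamma=\mathbb C^*\cdot G$, where $G=\ker\kappa$ is finite and $\mathbb C^*$ is central with positive weights;
- $\det V=\kappa^c$ for an integer $c\geq1$.

Let $\beta$ be a $2$-cocycle on $\Gamma/\mathbb C^*$ with values in roots of unity. Let
$$\mathcal T=\mathrm{MF}(V,W,\Gamma,\beta)$$
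be the idempotent complete category of $\beta$-twisted $\Gamma$-equivariant matrix factorizations. It is a direct factor of the untwisted category for a finite central extension of $\Gamma$.

The category $\mathcal T$ is Calabi–Yau of dimension $N-2c$. By Orlov's theorem [Or], in its equivariant form [BFK2, Hi], it is admissible in the derived category of a smooth proper Deligne–Mumford stack. Hence it is admissible in that of a smooth projective variety [BLS].

For $\gamma\in G$, let $\Omega_\gamma=\mathrm{Jac}(W|_{V^\gamma})\otimes\det(V^\gamma)^\vee$. Then, see [PV, BFK1, HLP],
$$HH_*(\mathcal T)=\bigoplus_{[\gamma]}\Big\{\xi\in\Omega_\gamma:\ \gamma'^*\xi=\frac{\beta(\gamma,\gamma')}{\beta(\gamma',\gamma)}\,\xi\ \text{ for all }\gamma'\in Z_G(\gamma)\Big\}.\tag{2.1}$$
We call the summands *sectors*. Tensoring with a representation of $\Gamma$ acts on the sector $\gamma$ by the trace of $\gamma$.

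Give $W$ weight one. A class in $\Omega_\gamma$ of weight $\mathrm{wt}$ has *bidegree*
$$(\delta,\delta')=\Big(\mathrm{age}(\gamma)+\mathrm{wt}-\tfrac N2,\ \ \mathrm{age}(\gamma^{-1})+\mathrm{wt}-\tfrac N2\Big).$$
Here the age is the sum of the arguments of the eigenvalues, normalized to lie in $[0,1)$. The Hochschild degree of the class is $-\delta-\delta'$.

We need little about products, see [Sh]. The space $\bigoplus_\gamma\Omega_\gamma$ is freely generated by the volume form over the Frobenius algebra $\bigoplus_\gamma\mathrm{Ext}^*(\mathrm{id},\gamma)$, so we regard it as an algebra. Its product is compatible with Thom–Sebastiani sums. It induces the products on $HH^*(\mathcal T)$ and $HH_*(\mathcal T)$, up to nonzero scalars depending only on the two sectors.

Finally, suppose that $\gamma$ cyclically permutes $l$ copies of $(V,W)$, with return map $\bar\gamma$ on one copy. Cyclic invariance of traces gives $\Omega_\gamma\cong\Omega_{\bar\gamma}$, and a class on any one copy acts by the product on $\bigoplus\Omega_{\bar\gamma}$. Since $\mathrm{age}(\gamma)=\mathrm{age}(\bar\gamma)+(l-1)N/2$, this isomorphism preserves bidegrees.

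**Lemma 2.2.** *Suppose that $N$ is even and $HH_{\rm odd}(\mathcal T)=0$. The pieces of (2.1) of given sector and weight are mutually orthogonal. The Hermitian Euler form is definite of sign $(-1)^\delta$ on each piece.*

*Proof.* Tensoring with a representation is adjoint to tensoring with its dual, so distinct sectors are orthogonal. Within one sector, distinct weights have distinct Hodge types.

Fix a nonzero piece in the sector $\gamma$. Then $N'=\dim V^\gamma$ is even. The cocycle $\beta$ is a coboundary on $\Gamma'=\mathbb C^*\cdot\langle\gamma\rangle$. Let
$$\Psi\colon \mathrm{MF}(V^\gamma,W,\Gamma')\to\mathcal T$$
be pushforward followed by induction. Regard a class $\xi$ in our piece as a class in the sector $\gamma$ of the source. Then $\Psi\xi$ is a nonzero multiple of the original class.

By adjunction, the formula for induced characters, and the Koszul resolution, the norm of $\Psi\xi$ is a positive multiple of $\det(1-\gamma\,|\,V/V^\gamma)$ times the norm of $\xi$. Since $1-e^{2\pi i\theta}=-2i\sin(\pi\theta)e^{\pi i\theta}$, this determinant is real with sign $(-1)^{\mathrm{age}(\gamma)+(N-N')/2}$.

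It remains to show that the norm of $\xi$ in the source has sign $(-1)^{N'/2+\mathrm{wt}}$. This is clear if $N'=0$. Otherwise the source is a sum of copies of the category of graded factorizations of $W|_{V^\gamma}$.

By Orlov's theorem and Griffiths residues, $\xi$ corresponds to a primitive class of type $(N'-1-\mathrm{wt},\mathrm{wt}-1)$ on the hypersurface in $\mathbb P(V^\gamma)$. On such classes the Euler form is $(-1)^{N'/2-1}$ times the intersection form. The latter has sign $(-1)^{\mathrm{wt}-1}$ by the Hodge–Riemann relations. ∎

## 3. An obstruction to commutative deformations

In this section, we prove a criterion which excludes twisted resolutions from a deformation class. We then explain how fusion categories help to check it. All categories are as in Subsection 2.2.

### 3.1. Two flat subspaces

Define two subspaces of $HP_0(\mathcal T)$:

- $\mathcal V(\mathcal T)$ is the smallest one with $F^n_\nu\subset\mathcal V(\mathcal T)\otimes\Lambda$ for all deformations $\nu$;
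- $\mathcal U(\mathcal T)$ is the largest one with $\mathcal U(\mathcal T)\otimes\Lambda\subset F^0_\nu$ for all deformations $\nu$.

Both are preserved by autoequivalences, by (P1).

**Proposition 3.1.** *In any family, $\mathcal V$ and $\mathcal U$ are preserved by parallel transport.*

*Proof.* We may assume that the base $C=\operatorname{Spec}R$ is affine, and that the family is $\mathrm{Perf}(A)$ for a cofibrant dg algebra $A$ over $R$. The complex $C^*(A/R)$ is perfect and its fibres have only even cohomology. Its cohomology is therefore even and locally free, and commutes with base change.

Fix $c_0,c_1\in C$ and a deformation $\nu$ of the fibre at $c_1$. The map $C^*(A/R)\to C^*(A_{c_1})$ is surjective, and its kernel has no odd cohomology. By induction on the length of $\Lambda$, the element $\nu$ lifts to a Maurer–Cartan element $\tilde\nu\in C^2(A/R)\otimes\mathfrak m$.

Pass to the universal cover of $C$ and trivialize $HP_0$ by the connection. We obtain a holomorphic map of bundles
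$$F^n_{\tilde\nu}\longrightarrow \big(HP_0/\mathcal V(\mathcal T_{c_0})\big)\otimes\Lambda .$$
The restriction of $\tilde\nu$ to any infinitesimal neighbourhood of $c_0$ is a deformation of $\mathcal T_{c_0}$. So this map vanishes to infinite order at $c_0$, and hence everywhere.

As $\nu$ was arbitrary, we get $\mathcal V(\mathcal T_{c_1})\subset\mathcal V(\mathcal T_{c_0})$. Equality follows by symmetry. For $\mathcal U$, apply the same argument to the map $\mathcal U(\mathcal T_{c_0})\otimes\Lambda\to (HP_0\otimes\Lambda)/F^0_{\tilde\nu}$. ∎

### 3.2. The criterion

The group $\operatorname{Aut}(\mathbb C)$ acts on $K(\mathcal T)\otimes_{\mathbb Q}\mathbb C$ through the second factor.

**Theorem 3.2.** *Let $\mathcal T$ be admissible in the derived category of a smooth projective variety. Suppose that the Hermitian Euler form is definite on each of the following:*

*(a) the subspace $\tau\mathcal V(\mathcal T)$, for some $\tau\in\operatorname{Aut}(\mathbb C)$;*

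*(b) the subspace of $HH_0(\mathcal T)$ annihilated by $HH^2(\mathcal T)$.*

*Then $\mathcal T$ is not deformation equivalent to a twisted resolution.*

*Proof.* Suppose that $\mathcal T$ is deformation equivalent to a twisted resolution $\mathcal T'$ of a variety $M$ of dimension $d>0$. Parallel transport preserves the rational structure and the Euler form. By Proposition 3.1, condition (a) also holds for $\mathcal T'$.

Let $L$ be the isometry of $K(\mathcal T')$ given by a very ample line bundle on $M$. It is rational and unipotent, and it preserves $\mathcal V(\mathcal T')$. Thus it preserves the definite subspace $\tau\mathcal V(\mathcal T')$. There it is both unitary and unipotent, so it is the identity. Applying $\tau^{-1}$, we see that $L$ is the identity on $\mathcal V(\mathcal T')$.

Let $\nu$ be a deformation of $\mathcal T'$, and let $L\nu$ be its image under the autoequivalence. Then $F^n_{L\nu}=LF^n_\nu=F^n_\nu$. By (P3), the deformations $L\nu$ and $\nu$ are gauge equivalent. Therefore $L$ preserves $F^0_\nu$.

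Let $z$ be a point of the open set $U\subset M$, and let $P\in\mathcal T'$ be the skyscraper object at $z$. Intersecting $d$ general hyperplanes shows that $(1-L^{-1})^d$ is $\deg M$ times the action of $\mathcal O_z$. This action factors through the fibre $D^b(\mathbb C)$ at $z$, so
$$(1-L^{-1})^d\,\xi=\deg (M)\,\chi(\xi,P)\,[P].$$

Lift the class of an object of nonzero rank to an element $\xi\in F^0_\nu$. Then $\chi(\xi,P)$ is a unit of $\Lambda$. It follows that $[P]\neq0$ and $[P]\in F^0_\nu$. Hence $[P]\in\mathcal U(\mathcal T')$. Moreover $\chi(P,P)=0$, because $d>0$.

By Proposition 3.1, the space $\mathcal U(\mathcal T)$ contains a nonzero rational isotropic class. This class lies in $F^0\cap\overline{F^0}=HH_0(\mathcal T)$, and $HH^2(\mathcal T)$ annihilates it by (P2). This contradicts (b). ∎

### 3.3. Actions of fusion categories

Let $\mathcal G$ be a spherical fusion category acting on $\mathcal T$. Put
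$$K_{\mathcal G}=\{\xi\in HP_0(\mathcal T):\ X_*\xi=\dim(X)\,\xi\ \text{ for all }X\in\mathcal G\}.$$

**Proposition 3.3.** *Suppose that every $X\in\mathcal G$ acts by $\dim(X)$ on $HH_{2n}$ and on $HH_{2n-2}$. Then $\mathcal V(\mathcal T)\subset K_{\mathcal G}$.*

*Proof.* We first recall the averaging argument for module functors. Let $F_1,F_2$ be $\mathcal G$-module endofunctors of $\mathcal T$, and let $\eta\in\mathrm{Ext}^*(F_1,F_2)$. Define $t_X(\eta)$ to be the composite
$$F_1\to XX^*F_1\cong XF_1X^*\xrightarrow{\ \eta\ }XF_2X^*\cong XX^*F_2\to F_2 .$$
If $\eta$ comes from a morphism of module functors, then $t_X(\eta)=\dim(X)\eta$.

The forgetful functor on module functors has the two-sided adjoint $I(F)=\bigoplus XFX^*$, summed over simple $X$. For any $\eta$, the sum $\sum\dim(X)t_X(\eta)$ underlies a composite of module morphisms $F_1\to I(F_1)\to I(F_2)\to F_2$. If $\eta$ is itself a module morphism, this composite is $\dim(\mathcal G)\eta$, and $\dim\mathcal G\neq0$ by [ENO]. Thus
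$$\mathrm{Ext}^*_{\mathcal G}(F_1,F_2)\xrightarrow{\ \sim\ }\{\eta:\ t_X(\eta)=\dim(X)\eta\ \text{ for all }X\}.\tag{3.1}$$

The Serre functor $\mathsf S$ exchanges left and right adjoints, so the pivotal structure makes it a module functor. On $HH_*=\mathrm{Ext}^{-*}(\mathrm{id},\mathsf S)$, the operator $t_X$ is $X_*$, by the description of functoriality in [CW].

By (3.1) and the hypothesis on $HH_{2n}$, the isomorphism $\omega\colon\mathrm{id}[2n]\to\mathsf S$ is one of module functors. Composition with it therefore commutes with the $t_X$. The hypothesis on $HH_{2n-2}$ now shows that
$$\mathrm{Ext}^*_{\mathcal G}(\mathrm{id},\mathrm{id})\longrightarrow HH^*(\mathcal T)\tag{3.2}$$
is bijective in degree two. It is injective in all degrees by (3.1).

Let $A$ be the internal endomorphism algebra of a generator of $\mathcal T$. It is a dg algebra in $\operatorname{Ind}\mathcal G$. Then $\mathcal T=\mathrm{Perf}(\mathcal A)$, where the dg category $\mathcal A$ has the same objects as $\mathcal G$ and morphisms $\mathrm{Hom}_{\mathcal G}(X,X'\otimes A)$. Module endofunctors correspond to $A$-bimodules. The map (3.2) is induced by the map of dg Lie algebras
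$$\prod_k\mathrm{Hom}_{\mathcal G}(A[1]^{\otimes k},A[1])\longrightarrow C^*(\mathcal A)[1].$$

The odd Hochschild cohomology vanishes on both sides, and the map is bijective on $HH^2$. So every deformation of $\mathcal A$ is gauge equivalent to one induced from a deformation of $A$ inside $\mathcal G$. Each functor $X\otimes-$ extends strictly to such a deformation.

By (P1), the Grothendieck ring of $\mathcal G$ preserves every $F^n_\nu$. The idempotent $\dim(\mathcal G)^{-1}\sum\dim(X)X_*$ projects onto $K_{\mathcal G}$. It acts on the rank one module $F^n_\nu$ by $1$ modulo $\mathfrak m$, hence by $1$. ∎

## 4. Twisted products of K3 categories

In this section, we construct the categories and compute their Hochschild homology.

### 4.1. Three K3 categories

Consider the polynomials
$$w_5=y^5+x_1^{20}+x_2^4+x_3^2,\qquad w_7=y^7+x_1^{42}+x_2^3+x_3^2,$$
of degrees $h=20$ and $h=42$, with weights $(4,1,5,10)$ and $(6,1,14,21)$. Consider also the Klein cubic
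$$w_K=z_0^3+z_1^2z_2+z_2^2z_3+z_3^2z_4+z_4^2z_5+z_5^2z_1 .$$

In each case, let $\mathcal C$ be the category of graded factorizations and put $H=HH_*(\mathcal C)$. By [Or], $\mathcal C$ is a K3 category, so $\dim H=24$. Let $J=e^{2\pi i/h}\in\mathbb C^*$, where $h=3$ for $w_K$.

We use two symmetries of determinant one:

- $\iota=\mathrm{diag}(1,1,-1,-1)$, which preserves $w_5$;
- $g=\mathrm{diag}(1,\epsilon,\epsilon^9,\epsilon^4,\epsilon^3,\epsilon^5)$ with $\epsilon=e^{2\pi i/11}$, which preserves $w_K$.

For a symmetry $u$, write $H(u)=\bigoplus_m\Omega_{uJ^m}^J$. Thus $H(1)=H$.

**Lemma 4.1.** *The space $H$ has four lines of bidegrees $(\pm1,\pm1)$. Two of them lie in the sector $1$, and the other two are the sectors $J^{\pm1}$. The rest of $H$ has bidegree $(0,0)$, and so do $H(\iota)$ and $H(g^k)$ for $g^k\neq1$. The four lines are fixed by $\iota$ and by $g$. For $w_K$ they span $H^g$.*

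*Proof.* For $w_5$ and $w_7$, let $q_j$ be the weights divided by $h$, so that $\sum q_j=1$. The $j$-th variable contributes a number in $[q_j-\frac12,\frac12-q_j]$ to the integer $\delta$. Hence $|\delta|\leq1$.

If $\delta=-1$, then each variable is either fixed and contributes only its differential, or is rotated by $e^{2\pi iq_j}$. The age is an integer, so either none or all of the variables are rotated. These two cases are the volume form and the sector $J$. The cases $\delta=1$ and $\delta'=\pm1$ are symmetric.

For $w_K$, the sector $1$ consists of the parts of degree $0,3,6$ of the Jacobian ring, and $J^{\pm1}$ have ages $2$ and $4$. Suppose $g^k\neq1$. Then $g^kJ^{\pm1}$ have no fixed vectors and have age $3$. The element $g^k$ fixes only the $z_0$-axis and contributes nothing.

The $g$-invariant cubic monomials are the six terms of $w_K$, and they lie in the Jacobian ideal. This gives the last claim. The four lines are fixed because $\iota$ and $g$ have determinant one. ∎

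### 4.2. Labels and fusion categories

Let $p\in\{5,7\}$. Write $w_p=y^p+f(x)$, and put $a=h/p$ and $\zeta=e^{2\pi i/p}$. Note that $a$ is prime to $p$, and that the weights of $x$ sum to $h-a$.

For $b,c\in\mathbb Z/p$ and $u\in\{1,\iota\}$, define two spaces.

- $Y_{c,b}$ is the part of $\Omega_s(y^p)$, for $s=\zeta^{(c-b)/2}$, on which $s'\in\mu_p$ acts by $s'^{(c+b)/2}$.
- $B_{b,c}(u)$ is the part of $\bigoplus\Omega_{tu}(f)$ on which $t'\in\mu_h$ acts by $(t'^a)^{-(b+c)/2}$. The sum is over $t\in\mu_h$ with $t^a=\zeta^{(c-b)/2}$.

We write $B_{b,c}=B_{b,c}(1)$.

The space $Y_{c,b}$ vanishes unless $c=\pm b\neq0$. In that case it is a line, spanned by $y^{c-1}dy$ if $c=b$ and equal to the sector $\zeta^c$ if $c=-b$. Taking $0<b,c<p$, in both cases
$$Y_{c,b}\ \text{ has bidegree }\ \Big(\frac cp-\frac12,\ \frac bp-\frac12\Big).\tag{4.1}$$

Also $B_{b,c}(u)=0$ unless $c=\pm b$. Indeed, if $t^a\neq1$, then every variable fixed by $tu$ has weight divisible by $p$, so $\mu_p\subset\mu_h$ acts trivially on $\Omega_{tu}(f)$.

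It follows that
$$H(u)=\bigoplus_{k=1}^{(p-1)/2}H_k(u),\qquad H_k(u)=\bigoplus_{b,c\in\{\pm k\}}B_{b,c}(u)\otimes Y_{c,b}.$$
The four lines of Lemma 4.1 lie in $H_1$.

The volume forms $dy$ and $dx_1dx_2dx_3$ have labels $(1,1)$. Products therefore satisfy
$$Y_{c,b}\cdot Y_{c',b'}\subset Y_{c+c'-1,\,b+b'-1},\tag{4.2}$$
and likewise for $B$. We record three consequences.

- The lines $Y_{1,-1}$ and $Y_{-1,1}$ square to zero.
- They annihilate $Y_{c,b}$ when $b,c\neq\pm1$.
- We have $Y_{1,-1}\cdot Y_{-1,1}=Y_{-1,-1}$, since the Frobenius pairing is perfect.

We now define the fusion category. Let $R=\mathbb C[y,y']$, with both variables of degree one. For $0\leq j\leq(p-3)/2$, let $X_j$ be the graded factorization of $y^p-y'^p$ with cokernel
$$R(j)\Big/\prod_{|v|\leq j}(y-\zeta^vy').$$
By the main theorem of [DRR], these are the simple objects of a tensor subcategory $\mathcal F_p$ of the homotopy category of graded bifactorizations. It is the even part of the Temperley–Lieb fusion category with loop value $2\cos(\pi/p)$. In particular it is spherical, with
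$$\dim X_j=\sum_{|v|\leq j}\zeta^v .$$

These cokernels are generated in degrees $\leq0$, while all their syzygies over $R/(y^p-y'^p)$ are generated in positive degrees. So there are no negative Ext groups between the $X_j$. The mapping spaces between them are thus discrete, and the inclusion of $\mathcal F_p$ lifts to a monoidal functor at the dg level. Hence $\mathcal F_p$ acts on $\mathcal C$ by tensor product over $\mathbb C[y']$.

**Lemma 4.2.** *The functor $X_j$ acts by $\sum_{|v|\leq j}\zeta^{vk}$ on every class whose $y$-factor lies in $Y_{\pm k,\pm k}$.*

*Proof.* The cokernel of $X_j$ is filtered by the modules $R(v)/(y-\zeta^vy')$ for $|v|\leq j$. So $X_j$ acts on Hochschild homology as $\sum_{|v|\leq j} D^v$. Here $D$ is the rotation of $y$ by $\zeta^{\pm1}$, composed with the twist by the character of $y$.

On $Y_{c,b}$ the rotation acts by $\zeta^{\pm(c+b)/2}$ and the twist by $\zeta^{\pm(c-b)/2}$. Their product is $\zeta^{\pm k}$. ∎

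The operator $X_{1*}$ is rational, and its eigenvalues on the $H_k$ are distinct and Galois conjugate. Hence $\dim H_k=12$ for $p=5$ and $\dim H_k=8$ for $p=7$.

### 4.3. The categories

Take $n$ copies of the variables, indexed by $i\in\mathbb Z/n$, and let $W=\sum_i\big(y_i^p+f(x^{(i)})\big)$. Define
$$\Gamma=\Big\{(s,t)\in(\mathbb C^*)^{n}\times(\mathbb C^*)^n:\ s_1^p=\dots=s_n^p=t_1^h=\dots=t_n^h,\ \ \prod s_i=\prod t_i^a\Big\}.$$
Here $s_i$ scales $y_i$, and $t_i$ acts on $x^{(i)}$ with the given weights. The central $\mathbb C^*$ consists of the elements with $s_i=\lambda^a$ and $t_i=\lambda$. The determinant of the action is $\prod t_i^h=\kappa^n$.

An element $\gamma\in\Gamma$ determines vectors $b,c\in(\mathbb Z/p)^n$, each up to adding a constant, by
$$s_i/t_i^a=\zeta^{(b_i-b_{i+1})/2},\qquad s_i/t_{i+1}^a=\zeta^{(c_i-c_{i+1})/2}.$$
Define a bicharacter on $\Gamma/\mathbb C^*$ by
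$$\beta(\gamma,\gamma')=\zeta^{\frac14\sum_i c_i(b'_i-b'_{i+1})}.$$
It is invariant under the cyclic shift of the indices. Put
$$\mathcal D=\mathrm{MF}(\mathbb C^{4n},W,\Gamma,\beta).$$

We take a further quotient by a cyclic group $\Pi=\langle\rho\rangle$.

- If $n\geq3$, then $\rho$ is the cyclic shift of the copies.
- If $(n,p)=(2,5)$, then $\rho$ is the exchange of the copies followed by $(1,\iota)$. It has order four.

Define
$$\mathcal T_{n,p}=\mathcal D^\Pi=\mathrm{MF}(\mathbb C^{4n},W,\Gamma\rtimes\Pi,\beta).$$

For the Klein cubic and $n\geq3$, we instead take $\mathcal D=\mathcal C^{\otimes n}$ and $\Pi=\langle g\rangle\times A_n$. Here $g$ acts diagonally and the alternating group $A_n$ permutes the copies. Define
$$\mathcal K_n=\mathcal D^\Pi .$$

All these categories are as in Subsection 2.3, and they are Calabi–Yau of dimension $2n$. If $\mathcal T$ is one of them, then
$$HH_*(\mathcal T)=\Big(\bigoplus_{\pi\in\Pi}M_\pi\Big)^\Pi,\qquad M_\pi=HH_*(\mathcal D,\pi).$$
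Each $M_\pi$ is a module over $HH^*(\mathcal D)$, on which $x$ and $\pi(x)$ act in the same way. For the Klein cubic, $M_\pi$ is the tensor product of the spaces $H(u)$, where $u$ runs over the return maps of the cycles of $\pi$.

### 4.4. Hochschild homology of twisted products

We now treat $\mathcal T_{n,p}$. All cycles of an element $\pi\in\Pi$ have the same length and the same return map $u\in\{1,\iota\}$.

**Proposition 4.3.** *If $\pi$ has $m$ cycles, then as bigraded spaces*
$$M_\pi\cong\bigoplus_k H_k(u)^{\otimes m}.$$

*Proof.* Let $G=\ker\kappa\subset\Gamma$. For $e=(b,c)\in(\mathbb Z/p)^{2n}$, let $\gamma_e\in G$ be the element of order dividing $p$ with
$$s_i=\zeta^{(c_i-b_{i+1})/2},\qquad t_i^a=\zeta^{(c_i-b_i)/2}.$$
This identifies $G$ with $\mu_a^n\times(\mathbb Z/p)^{2n}/\langle\mathbf 1\rangle$, where $\mathbf 1$ is the constant vector.

Define a character of $(\mu_p\times\mu_h)^n$ by
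$$\psi_e(s',t')=\prod_i s_i'^{\,(c_i+b_{i+1})/2}\,(t_i'^{\,a})^{-(b_i+c_i)/2}.$$
On $\gamma_{e'}$, its exponent is
$$\tfrac14\sum_i\big[(c_i+b_{i+1})(c'_i-b'_{i+1})-(b_i+c_i)(c'_i-b'_i)\big]=\tfrac14\sum_i\big[c_i(b'_i-b'_{i+1})-c'_i(b_i-b_{i+1})\big].$$
Thus $\psi_e(\gamma')=\beta(\gamma_e,\gamma')/\beta(\gamma',\gamma_e)$ for all $\gamma'\in G$.

Let $l=n/m$. Write $\bar e\in(\mathbb Z/p)^{2m}$ for the vector obtained by summing $e$ over the cycles of $\pi$. The $G$-conjugacy classes in the coset $G\pi$ are given by the coinvariants of $\pi$ on $G$, which are
$$\mu_a^m\times(\mathbb Z/p)^{2m}/\langle l\mathbf 1\rangle .$$
The centralizer in $G$ of any element of this coset is
$$G^\pi=\Big\{(s',t')\in(\mu_p\times\mu_h)^m:\ \Big(\prod_{i=1}^m s'_i\,t_i'^{-a}\Big)^l=1\Big\}.$$

In the sector with $p$-part $\gamma_e$, formula (2.1) requires $G^\pi$ to act by $\psi_{\bar e}$. The characters of $(\mu_p\times\mu_h)^m$ with this restriction are exactly the $\psi_{\bar e'}$ with $\bar e'\in\bar e+\langle l\mathbf 1\rangle$.

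Summing over conjugacy classes and over these characters therefore uses each $\bar e\in(\mathbb Z/p)^{2m}$ once. We obtain
$$M_\pi=\bigoplus_{(b,c)\in(\mathbb Z/p)^{2m}}\ \bigotimes_{i\in\mathbb Z/m}B_{b_i,c_i}(u)\otimes Y_{c_i,b_{i+1}}.\tag{4.3}$$

A summand vanishes unless all the $b_i$ and $c_i$ lie in $\{\pm k\}$ for a single $k\neq0$. In that case, (4.1) shows that the lines $\bigotimes Y_{c_i,b_{i+1}}$ and $\bigotimes Y_{c_i,b_i}$ have the same bidegree. Replacing the first by the second proves the claim. ∎

Identify $HH^*(\mathcal D)$ with $M_1$. For each $i$, define
$$\widehat E_i=\bigoplus_{b,c\in\{\pm1\}}Y^{(i-1)}_{1,b}\otimes B^{(i)}_{b,c}\otimes Y^{(i)}_{c,1}\ \subset\ HH^*(\mathcal D),$$
where the superscript indicates the copy and all other tensor factors are units.

**Proposition 4.4.** *Each $\widehat E_i$ is a Frobenius subalgebra, isomorphic to $H_1$ as a graded vector space. If $u=1$, then $H_1^{\otimes m}\subset M_\pi$ is free of rank one over $\widehat E_1\otimes\dots\otimes\widehat E_m$. The positive degree part of each $\widehat E_i$ annihilates all the other summands $H_k(u)^{\otimes m}$.*

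*Proof.* The space $\widehat E_i$ is a subalgebra by (4.2), since $Y_{1,-1}$ and $Y_{-1,1}$ square to zero.

For $b,c\in\{\pm1\}$, we have $Y_{c,1}\cdot Y_{1,b}=Y_{c,b}$. Take elements of $\widehat E_1,\dots,\widehat E_m$, each lying in a single sector, and multiply the class of the volume form in $M_\pi$ by them. The result is a nonzero multiple of the corresponding tensor in (4.3). This proves freeness.

In particular, $\widehat E_1\otimes\dots\otimes\widehat E_n$ is the summand $H_1^{\otimes n}$ of $HH^*(\mathcal D)$. The perfect pairing on $HH^*(\mathcal D)$ matches the label $e$ with $-e$. So it is perfect on this summand, and hence on each $\widehat E_i$.

Now let $k\neq1$. An element of $\widehat E_i$ with $(b,c)\neq(1,1)$ annihilates $H_k(u)^{\otimes m}$, and an element with $(b,c)=(1,1)$ preserves labels. Thus $H_k(u)^{\otimes m}$ is a submodule. It lies in degree zero by Lemma 4.1, so positive degree elements act on it by zero. If $u=\iota$, then all of $M_\pi$ lies in degree zero. ∎

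## 5. Proofs of the main theorems

In this section, $\mathcal T=\mathcal D^\Pi$ is one of the categories $\mathcal T_{n,p}$ or $\mathcal K_n$. For $\mathcal K_n$, we let $\widehat E_i$ be the $i$-th copy of $HH^*(\mathcal C)$. In all cases $HH_{\rm odd}(\mathcal T)=0$.

### 5.1. The hyperkähler structure

**Proposition 5.1.** *The category $\mathcal T$ is hyperkähler and satisfies condition (b) of Theorem 3.2. It is irreducible if $\mathcal T=\mathcal K_n$ or $n\leq3$.*

*Proof.* Let $E\subset\widehat E_1$ be the subalgebra of invariants of the stabilizer of the first copy in $\Pi$. As a vector space, $E$ is:

- $H_1$ for $\mathcal T_{n,p}$ with $n\geq3$;
- $H_1^\iota$ for $\mathcal T_{2,5}$;
- $H^g$ for $\mathcal K_n$.

It is a Frobenius algebra $\mathbb C\oplus E^2\oplus\mathbb C\eta$. Its product is $xx'=q(x,x')\eta$, for a nondegenerate form $q$ on $E^2$. Extend $q$ to $E$ by making $1$ and $\eta$ isotropic, orthogonal to $E^2$, and with $q(1,\eta)=-1$. Then multiplication by $x\in E^2$ lies in $\mathfrak{so}(E)$.

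By Lemma 4.1, the $E$-module $\widehat E_1$ is the sum of $E$ and a trivial module of bidegree $(0,0)$.

Let $x\in E^2$ act on $M_\pi$ by $x_1+\dots+x_n$, where $x_i\in\widehat E_i$ are its translates under $\Pi$. On the factor given by a cycle of length $l$, it acts as $lx$. The factor $l$ can be removed by rescaling with the grading.

By Subsection 4.3 and Proposition 4.4, each $M_\pi$ is therefore a direct sum of bigraded modules $E^{\otimes j}$, with $x$ acting through $\mathfrak{so}(E)$. The module $E^{\otimes n}$ occurs once, in $M_1$.

If $\pi\neq1$, then only $j\leq n-2$ occurs. Indeed, either $\pi$ has at most $n-2$ cycles, or all its return maps are nontrivial. Hence
$$HH^0(\mathcal T)=\mathbb C,\qquad HH^2(\mathcal T)=HH^2(\mathcal D)^\Pi\cong E^2 ,$$
and condition (1) of Definition 1.2 holds.

If $q(x)=0$, then $x^2=0$ on $E$, so $x^{n+1}=0$ on every $E^{\otimes j}$. If $q(x)\neq0$, then $x$ has the hard Lefschetz property on $E$. It thus has this property on the $E^{\otimes j}$, and on the direct summand $HH_*(\mathcal T)$ of $\bigoplus M_\pi$. This proves (2).

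On $HH_{2n}$ we have $\delta=-n$. On $HH_{2n-2}\cong E^2$, the two lines coming from $J^{\pm1}$ have $\delta=-n$ and $\delta=2-n$, and the rest has $\delta=1-n$. Lemma 2.2 gives (3).

For nonzero isotropic $x$, the image of $x^n$ is $\big((xE)^{\otimes n}\big)^\Pi$, and $\dim xE=2$. This space has dimension $n+1$ if $\Pi$ acts through $S_2$ with $n=2$, or through $A_n$ with $n\geq3$. This proves irreducibility in the stated cases.

Finally, suppose that a class of degree zero in $\bigoplus M_\pi$ is annihilated by $E^2$. By the representation theory of $\mathfrak{sl}_2$, it is also annihilated by all dual Lefschetz operators. Together with $E^2$, these generate $\mathfrak{so}(E)$, see [LL].

The grading operator $\delta$ belongs to $\mathfrak{so}(E)$. Indeed, it has opposite eigenvalues on $1$ and $\eta$, opposite eigenvalues on the dual isotropic lines coming from $J^{\pm1}$, and it vanishes on the orthogonal complement of these four lines. So our class has $\delta=0$. By Lemma 2.2, the Euler form is positive definite on such classes. ∎

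### 5.2. Absence of commutative deformations

**Theorem 5.2.** *The category $\mathcal T$ is not deformation equivalent to a twisted resolution. If $\mathcal T=\mathcal T_{n,p}$, then a rational Hodge endomorphism of $K(\mathcal T)$ acts on the Verbitsky component by $1+2\cos(2\pi/p)$.*

*Proof.* For $\mathcal T_{n,p}$, let $\mathcal F=\mathcal F_p$. For $\mathcal K_n$, let $\mathcal F$ be the pointed fusion category of the group $\langle g\rangle$.

The category $\mathcal F^{\boxtimes n}$ acts on $\mathcal D$, one factor on each copy. In the case of $\mathcal F_p$, the kernels in the variable $y_i$ are $\Gamma$-equivariant through the character $s_i$. The action is compatible with $\Pi$. Hence the equivariantization
$$\mathcal G=(\mathcal F^{\boxtimes n})^\Pi$$
acts on $\mathcal T$. It is a spherical fusion category, and its dimensions are those of the underlying objects.

We use two properties of this action.

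- On $M_1^\Pi$, an object of $\mathcal G$ acts as its underlying object does.
- An induced object $\bigoplus_{\pi}\pi(X)$ acts by a functor which factors through $\mathcal D$. It therefore annihilates the sectors with $\pi\neq1$.

In particular, $K_{\mathcal G}\subset M_1^\Pi$.

Suppose first that $\mathcal T=\mathcal K_n$. Then $K_{\mathcal G}=(E^{\otimes n})^\Pi$, which contains $HH_{2n}$ and $HH_{2n-2}$. Proposition 3.3 gives $\mathcal V(\mathcal T)\subset K_{\mathcal G}$. By Lemma 4.1, we have $\delta=\pm1$ on $E$, so $\delta\equiv n \pmod 2$ on $K_{\mathcal G}$. By Lemma 2.2, this space is definite. Thus condition (a) of Theorem 3.2 holds with $\tau=1$.

Now suppose that $\mathcal T=\mathcal T_{n,p}$. The proof of Lemma 4.2 applies to each variable $y_i$. It gives $K_{\mathcal G}=(H_1^{\otimes n})^\Pi$, which contains the Verbitsky component. Again $\mathcal V(\mathcal T)\subset K_{\mathcal G}$ by Proposition 3.3.

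Let $\Phi$ be $|\Pi|^{-1}$ times the action of the object induced from $X_1$ in the first copy. This is a rational Hodge endomorphism of $K(\mathcal T)$. Its nonzero eigenvalues are
$$\lambda_k=1+\zeta^k+\zeta^{-k},$$
with eigenspaces $(H_k^{\otimes n})^\Pi$. This proves the second claim.

Choose $\tau\in\operatorname{Aut}(\mathbb C)$ with $\tau\zeta=\zeta^2$. Since $\Phi$ is rational, we get
$$\tau\mathcal V(\mathcal T)\subset (H_2^{\otimes n})^\Pi .$$
The right side has bidegree $(0,0)$, so it is positive definite by Lemma 2.2. Thus condition (a) holds.

In both cases, condition (b) holds by Proposition 5.1, and Theorem 3.2 applies. ∎

Theorem 1.5 follows, since a nonzero rational vector cannot be an eigenvector of $\Phi$ with irrational eigenvalue. Theorem 1.4 follows by taking $\mathcal T_{2,5}$ for $n=2$ and $\mathcal K_n$ for $n\geq3$.

### 5.3. Betti numbers

The shift $\rho$ permutes the tensors in (4.3), up to scalars. Only diagonal tensors contribute to its trace, and $\beta$ is trivial on their sectors.

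For $n=3$, we obtain an isomorphism of graded spaces
$$HH_*(\mathcal T_{3,p})\cong\bigoplus_k\big(H_k^{\otimes3}\big)^{\mathbb Z/3}\oplus H^{\oplus2}.$$
The graded dimensions of $H_1$ are $(1,10,1)$ for $p=5$ and $(1,6,1)$ for $p=7$. This gives the last two rows of the table in Subsection 1.2.

For $n=2$, listing monomials gives $\dim H_k^\iota=8$ and $\dim H_k(\iota)=4$, with $\iota$ acting trivially on $H(\iota)$. Thus $b_2=6$. The sectors $1$, $\rho^2$ and $\rho^{\pm1}$ contribute
$$\tfrac14(288+8+32+8)+\tfrac12(32+8)+2\cdot8=120,$$
so $b_4=106$.

As a check, all three rows satisfy Salamon's relations for hyperkähler manifolds [Sa]. With no odd cohomology, these read $b_4=46+10b_2$ in dimension four and $b_6=70+30b_2+6b_4$ in dimension six.

## References

[Ab] R. Abuaf, with an appendix by G. Menet, *Compact hyper-Kähler categories*, arXiv:1510.04229.

[AGHV] R. Angius, S. Giaccari, S. M. Harrison, R. Volpato, *Non-invertible defects from the Conway SCFT to K3 sigma models II: duality and Fibonacci defects*, arXiv:2512.19640.

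[BFK1] M. Ballard, D. Favero, L. Katzarkov, *A category of kernels for equivariant factorizations and its implications for Hodge theory*, Publ. Math. IHÉS 120 (2014).

[BFK2] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. reine angew. Math. 746 (2019).

[BFRS] T. Barmeier, J. Fuchs, I. Runkel, C. Schweigert, *Module categories for permutation modular invariants*, IMRN (2010).

[Bl] A. Blanc, *Topological K-theory of complex noncommutative spaces*, Compos. Math. 152 (2016).

[BLS] D. Bergh, V. Lunts, O. Schnürer, *Geometricity for derived categories of algebraic stacks*, Selecta Math. 22 (2016).

[BR] I. Brunner, D. Roggenkamp, *B-type defects in Landau–Ginzburg models*, JHEP (2007).

[CW] A. Căldăraru, S. Willerton, *The Mukai pairing, I: a categorical approach*, New York J. Math. 16 (2010).

[DRR] A. Davydov, A. Ros Camacho, I. Runkel, *$N=2$ minimal conformal field theories and matrix bifactorisations of $x^d$*, Comm. Math. Phys. 357 (2018), arXiv:1409.2144.

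[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[Ge] E. Getzler, *Cartan homotopy formulas and the Gauss–Manin connection in cyclic homology*, Israel Math. Conf. Proc. 7 (1993).

[Hi] Y. Hirano, *Derived Knörrer periodicity and Orlov's theorem for gauged Landau–Ginzburg models*, Compos. Math. 153 (2017).

[HLP] D. Halpern-Leistner, D. Pomerleano, *Equivariant Hodge theory and noncommutative geometry*, Geom. Topol. 24 (2020).

[Iw] I. Iwanari, *Period mappings for noncommutative algebras*, arXiv:1604.08283.

[Ka] D. Kaledin, *Spectral sequences for cyclic homology*, Progr. Math. 324 (2017).

[LL] E. Looijenga, V. Lunts, *A Lie algebra attached to a projective variety*, Invent. Math. 129 (1997).

[Mo] G. Mongardi, *On symplectic automorphisms of hyperkähler fourfolds of K3$^{[2]}$ type*, Michigan Math. J. 62 (2013).

[Or] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).

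[Pe] A. Perry, *The integral Hodge conjecture for two-dimensional Calabi–Yau categories*, Compos. Math. 158 (2022).

[PT] T. Pădurariu, Y. Toda, *Quasi-BPS categories for K3 surfaces*, arXiv:2309.08437.

[PV] A. Polishchuk, A. Vaintrob, *Chern characters and Hirzebruch–Riemann–Roch formula for matrix factorizations*, Duke Math. J. 161 (2012).

[Sa] S. Salamon, *On the cohomology of Kähler and hyper-Kähler manifolds*, Topology 35 (1996).

[Sc] M. Schwald, *On the definition of irreducible holomorphic symplectic manifolds and their singular analogs*, IMRN (2022).

[Sh] D. Shklyarov, *On Hochschild invariants of Landau–Ginzburg orbifolds*, Adv. Theor. Math. Phys. 24 (2020).

[Ta] L. Taelman, *Derived equivalences of hyperkähler varieties*, Geom. Topol. 27 (2023).

[Ve] M. Verbitsky, *Cohomology of compact hyperkähler manifolds and its applications*, Geom. Funct. Anal. 6 (1996).
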